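\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\prec_{\textup{t}}}
\newcommand{\ps}{\prec_{\textup{s}}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\KB}{K^{\textup{Bes}}}
\newcommand{\KBs}{\overline{K}^{\textup{Bes}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
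\title{A short proof of the determinantal and Gibbs structures of Bessel fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessel fields describe the smallest singular values of a large matrix of complex Brownian motions as both the time and the number of rows vary. Benigni, Hung and Wu showed that these fields are determinantal along time-like and space-like paths, and that they have the exponential Gibbs property at each fixed time. We give a short proof of their theorem. One family of martingales yields the Markov property, the transition density and the correlation kernel along time-like paths. The space-like case follows by Brownian time inversion, and the Gibbs property follows from a symmetry that passes to weak limits.
\end{abstract}
\maketitle

\section{Introduction and main results}

Near the origin, the eigenvalues of the Laguerre Unitary Ensemble converge to the Bessel point process \cite{For93}. The ensemble can be set in motion in two ways. If the entries of the underlying rectangular matrix perform Brownian motions, one obtains the complex version of the Wishart process \cite{Bru}. Its eigenvalues are non-colliding squared Bessel processes \cite{KO}, and their hard edge limit is the Bessel line ensemble \cite{Wu}. If instead one appends rows to the matrix, the eigenvalues form an interlacing Markov chain related to last passage percolation \cite{DW}.

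Benigni, Hung and Wu \cite{BHW} combined the two evolutions in one random field and found three integrable structures in its hard edge limits. The purpose of this paper is to give a simpler proof of their result.

\subsection{The Laguerre field}
Take independent complex Brownian motions $B_{ij}$, $i,j\in\N$, started at $0$ and normalized by $\E|B_{ij}(t)|^2=t$. For $N\in\N$, $\alpha\in\N_0$ and $t\geq0$, put
\[
A^N(\alpha,t)\coloneqq\{B_{ij}(t)\}_{1\leq i\leq N+\alpha,\ 1\leq j\leq N}.
\]
The \emph{Laguerre field} $\vec X^N(\alpha,t)=\{X^N_i(\alpha,t)\}_{i=1}^N$ lists the eigenvalues of $A^N(\alpha,t)^*A^N(\alpha,t)$ in increasing order.

\subsection{The hard edge scaling}
The smallest eigenvalues are observed through
\[
\cB^N_i(\alpha,t)\coloneqq 4N\,X^N_i\Big(\alpha,1+\frac{t}{4N}\Big).
\]
A \emph{Bessel field} $\cB=\{\cB_i(\alpha,t):i\in\N,\alpha\in\N_0,t\in\R\}$ is any subsequential limit in distribution of $\cB^N$. Such limits exist by the tightness proved in \cite{Wu}. We only use the convergence of finite-dimensional distributions, and $N\to\infty$ always refers to the chosen subsequence.

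\subsection{Main results}
Throughout the paper, $p=(\alpha,t)$ and $q=(\beta,s)$ denote points of $\N_0\times\R$.

\begin{definition}[Time-like and space-like paths]
For $p\neq q$ with $t\leq s$, write $p\pt q$ if $\alpha\leq\beta$, and $p\ps q$ if $\alpha\geq\beta$. A path $p_1,\dots,p_m$ is time-like if $p_1\pt\dots\pt p_m$, and space-like if $p_1\ps\dots\ps p_m$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{BHW}}]\label{thm:main}
Every Bessel field $\cB$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $p_1,\dots,p_m$ is time-like, then $\{\cB(p_k)\}_{k=1}^m$ is determinantal with kernel $\KB((p_k,x);(p_\ell,y))$, where
\[
\KB((p,x);(q,y))=
\begin{dcases}
-\int_{1/4}^\infty u^{-(\beta-\alpha)/2}e^{-(s-t)u}J_\alpha(2\sqrt{xu})J_\beta(2\sqrt{yu})\,du,& p\pt q,\\
\int_0^{1/4}u^{-(\beta-\alpha)/2}e^{-(s-t)u}J_\alpha(2\sqrt{xu})J_\beta(2\sqrt{yu})\,du,&\text{otherwise}.
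\end{dcases}
\]
\item If $p_1,\dots,p_m$ is space-like, then $\{\cB(p_k)\}_{k=1}^m$ is determinantal with kernel $\KBs((p_k,x);(p_\ell,y))$, where
\[
\KBs((p,x);(q,y))=
\begin{dcases}
-\int_{1/4}^\infty u^{-(\alpha-\beta)/2}e^{-(s-t)u}J_\alpha(2\sqrt{xu})J_\beta(2\sqrt{yu})\,du,& p\ps q,\\
\int_0^{1/4}u^{-(\alpha-\beta)/2}e^{-(s-t)u}J_\alpha(2\sqrt{xu})J_\beta(2\sqrt{yu})\,du,&\text{otherwise}.
\end{dcases}
\]
\item For each $t\in\R$, the sequence $\{\cB(\alpha,t)\}_{\alpha\in\N_0}$ has the exponential Gibbs property.
\end{enumerate}
\end{theorem}

\begin{remark}
As usual, $J_\alpha$ is the Bessel function of the first kind. When $t=s$ and $|\beta-\alpha|=1$, the integrals over $[1/4,\infty)$ are improper. The terms used in the theorem are defined in Section~\ref{sec:pre}.
\end{remark}

\subsection{The proof strategies}
As in \cite{BHW}, we apply the Eynard--Mehta theorem at finite $N$ and then let $N\to\infty$. Four observations shorten the argument.

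First, the heat kernel produces a martingale from each matrix entry, and the product over all entries is a martingale along time-like paths. Its average over the unitary group is a determinant, and the martingale identity then gives the Laplace transform of the transition law. This treats a step in both $\alpha$ and $t$ at once, and it proves the Markov property at the same time. In \cite{BHW} the Markov property comes from invariant measures on quotients of unitary groups, the step in $t$ from \cite{KO} and the Karlin--McGregor formula, and the step in $\alpha$ from a Jacobian computation. The two steps are then composed with the Hankel transform. We need none of these. The one-particle martingale is also the generating function of the Laguerre polynomials, so it supplies the relations needed for the kernel.

Second, time inversion turns space-like paths into time-like paths. Part (ii) therefore needs no separate Markov property, kernel or asymptotic analysis.

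Third, in a suitable gauge the kernels are locally bounded. Dominated convergence then replaces trace norm estimates and regularized Fredholm determinants.

Fourth, the Gibbs property can be written as a symmetry with no normalizing constant. In this form it passes to the limit without a coupling.

We quote four classical results: the Laguerre density \eqref{eq:LUE}, the Eynard--Mehta theorem (Theorem~\ref{thm:EM}), the Harish-Chandra--Itzykson--Zuber integral \eqref{eq:HCIZ} and Sonine's integral \eqref{eq:Sonine}. All but \eqref{eq:HCIZ} are also inputs in \cite{BHW}. A few elementary facts on special functions are listed in the appendix. No statement from \cite{BHW} is assumed.

The finite $N$ formulas \eqref{eq:Q}, \eqref{eq:transition} and \eqref{eq:KN} are due to \cite{BHW}; only their derivation is different here. Earlier, Ferrari and Frings \cite{FF} studied Wishart minors along space-like paths, using the same Laguerre functions and a rectangular version of \eqref{eq:HCIZ}. For minors at a fixed time, see Forrester and Nagao \cite{FN}. Dieker and Warren \cite{DW} used \eqref{eq:HCIZ} for the chain in $\alpha$, and Laplace transforms are a standard tool for Wishart processes \cite{Bru,Dem}. Determinants of one-particle martingales were introduced into the study of non-colliding diffusions by Katori \cite{Kat}. Time inversion of the eigenvalue process with $\alpha$ fixed appears in Lawi \cite{Law}. The symmetry behind (iii) is the familiar detailed balance relation for resampling.

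\subsection*{Outline}
Section~\ref{sec:pre} contains the definitions and a convergence lemma. Parts (i), (ii) and (iii) are proved in Sections~\ref{sec:time}, \ref{sec:space} and \ref{sec:Gibbs}. The martingale argument is in Section~\ref{sec:Markov}, and Appendix~\ref{sec:app} lists the special function formulas.

\subsection*{Notation}
We set $\R_+=[0,\infty)$ and $\ii{a,b}=[a,b]\cap\mathbb Z$. Further, $\W^N_+=\{\vec x\in\R^N:0<x_1<\dots<x_N\}$ and $\Delta(\vec x)=\prod_{i<j}(x_j-x_i)$. The relation $\vec x\prec\vec y$ means $x_1<y_1<x_2<\dots<x_N<y_N$, and $\vec x\preceq\vec y$ means the same with weak inequalities.

\section{Preliminaries}\label{sec:pre}

\subsection{Determinantal Point Processes}
Let $Y=(\vec Y^{(1)},\dots,\vec Y^{(m)})$ consist of random non-decreasing sequences in $\R_+$, finite or infinite. We regard $(k,Y^{(k)}_i)$ as a point of $\fX=\ii{1,m}\times\R_+$ with label $(k,i)$. For $F:\fX^r\to\R_+$, let $\Sigma(F,Y)$ be the sum of $F$ over all ordered $r$-tuples of points with distinct labels.

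\begin{definition}
$Y$ is determinantal with kernel $K:\fX^2\to\R$ if, for every $r\in\N$, the function $\det[K(\zeta_i,\zeta_j)]_{i,j=1}^r$ is locally integrable and
\begin{equation}\label{eq:det}
\E\,\Sigma(F,Y)=\int_{\fX^r}F(\zeta)\det[K(\zeta_i,\zeta_j)]_{i,j=1}^r\,d\zeta\qquad\text{for all Borel }F\geq0.
\end{equation}
\end{definition}

\begin{remark}\label{rmk:ties}
Take $r=1,2$ in \eqref{eq:det}, with $F$ the indicator of a compact set or of a null set. It follows that almost surely $Y$ is locally finite and the numbers $Y^{(k)}_i$, over all labels $(k,i)$, are positive and distinct. Note also that \eqref{eq:det} is unchanged if $K$ is transposed or multiplied by a gauge factor $f(\zeta)/f(\zeta')$.
\end{remark}

We use the Eynard--Mehta theorem \cite{EM} in its biorthogonal form; see \cite{Joh} for general state spaces. Below, $\phi Q$, $Q\psi$ and $QQ'$ denote integration over the shared variable, and identities between functions are understood almost everywhere.

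\begin{theorem}[Eynard--Mehta]\label{thm:EM}
Let $Q_{k\ell}$, $1\leq k<\ell\leq m$, be Markov transition densities on $\R_+$ with $Q_{k\ell}Q_{\ell r}=Q_{kr}$. Let $\phi^{(k)}_j,\psi^{(k)}_j$, $j\in\ii{0,N-1}$, be functions with
\[
\int_0^\infty\phi^{(k)}_i\psi^{(k)}_j\,dx=\delta_{ij},\qquad \phi^{(k)}_jQ_{k\ell}=\phi^{(\ell)}_j,\qquad Q_{k\ell}\psi^{(\ell)}_j=\psi^{(k)}_j,
\]
such that each $\phi_i^{(k)}(x)Q_{k\ell}(x,y)\psi_j^{(\ell)}(y)$ is integrable. If $Y$ has a density on $(\W^N_+)^m$ proportional to
\[
\det\big[\phi^{(1)}_{i-1}(x^{(1)}_j)\big]\,\prod_{k=1}^{m-1}\det\big[Q_{k,k+1}(x^{(k)}_i,x^{(k+1)}_j)\big]\,\det\big[\psi^{(m)}_{i-1}(x^{(m)}_j)\big],
\]
then $Y$ is determinantal with kernel $\sum_{j=0}^{N-1}\psi^{(k)}_j(x)\phi^{(\ell)}_j(y)-Q_{k\ell}(x,y)\one(k<\ell)$.
\end{theorem}

\begin{lemma}\label{lem:conv}
Let $Y^N$ take values in $(\W^N_+)^m$ and be determinantal with kernel $K^N$. Suppose that $Y^N\to Y$ in finite-dimensional distributions, that $K^N\to K$ pointwise, and that the $K^N$ are uniformly bounded on compact sets. Then $Y$ is determinantal with kernel $K$.
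\end{lemma}

\begin{proof}
Let $F:\fX^r\to[0,1]$ be continuous and supported in $E^r$, where $E=\ii{1,m}\times[0,R]$. Let $\eta_N$ be the number of points of $Y^N$ in $E$. By \eqref{eq:det}, each factorial moment of $\eta_N$ is bounded in $N$, so $C\coloneqq\sup_N\E\,\eta_N^{r+1}<\infty$.

Let $\Sigma_L$ be the part of $\Sigma$ that uses only labels $(k,i)$ with $i\leq L$. The points are ordered, so an omitted term can be non-zero only if $\eta_N>L$. Hence
\[
0\leq\E\,\Sigma(F,Y^N)-\E\,\Sigma_L(F,Y^N)\leq\E\big[\eta_N^r\one(\eta_N>L)\big]\leq C/L.
\]
Now $\Sigma_L(F,\cdot)$ is a bounded continuous function of finitely many coordinates. Letting $N\to\infty$, with dominated convergence in \eqref{eq:det}, we get
\[
0\leq\int F(\zeta)\det[K(\zeta_i,\zeta_j)]\,d\zeta-\E\,\Sigma_L(F,Y)\leq C/L.
\]
Letting $L\to\infty$ proves \eqref{eq:det} for such $F$. Its two sides thus define the same Radon measure on $\fX^r$.
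\end{proof}

\subsection{Exponential Gibbs Property}
Fix $k\in\N$ and $a<b$ in $\N_0$. For $\vec x,\vec y\in\R^k$ and $\vec z=(z^a,\dots,z^b)$, let $I_{a,b}(\vec x,\vec y,\vec z)$ be the set of tuples of increasing vectors $\vec w^{\,a+1},\dots,\vec w^{\,b-1}\in\R^k$ such that
\begin{equation}\label{eq:I}
(\vec x,z^a)\preceq(\vec w^{\,a+1},z^{a+1})\preceq\dots\preceq(\vec w^{\,b-1},z^{b-1})\preceq(\vec y,z^b).
\end{equation}
If $b=a+1$, this is a subset of the one-point space $\R^0$, which has volume one.

\begin{definition}[Exponential Gibbs property]\label{def:Gibbs}
Let $0<Y_1(\gamma)<Y_2(\gamma)<\cdots$, $\gamma\in\N_0$, be random sequences. They have the exponential Gibbs property if the following holds for all $k$ and $a<b$. Put
\[
\vec x=\{Y_i(a)\}_{i=1}^k,\quad \vec y=\{Y_i(b)\}_{i=1}^k,\quad \vec z=\{Y_{k+1}(\gamma)\}_{\gamma=a}^b,\quad D=\ii{1,k}\times\ii{a+1,b-1}.
\]
Then $I_{a,b}(\vec x,\vec y,\vec z)$ almost surely has positive volume, and the conditional law of $\{Y_i(\gamma)\}_{(i,\gamma)\in D}$ given $\{Y_i(\gamma)\}_{(i,\gamma)\notin D}$ is uniform on this set.
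\end{definition}

\section{Time-Like Paths}\label{sec:time}

In this section we find the kernel of the Laguerre field along a time-like path and take its limit. All times are positive until Section~\ref{sec:limit}. The starting point is the classical fact \cite[Chapter 3]{For10} that $\vec X^N(\alpha,t)$ has a density on $\W^N_+$ proportional to
\begin{equation}\label{eq:LUE}
\Delta(\vec x)^2\prod_{j=1}^Nx_j^\alpha e^{-x_j/t}.
\end{equation}

\subsection{Transition Density}
The central object is
\begin{equation}\label{eq:M}
M_z(p,x)\coloneqq(1-tz)^{-\alpha-1}\exp\Big(-\frac{zx}{1-tz}\Big),\qquad z<1/t.
\end{equation}
Let $g_\alpha(v)=v^{-\alpha/2}J_\alpha(2\sqrt v)$. This function is entire and satisfies $|g_\alpha|\leq1$ on $\R_+$; see Appendix~\ref{sec:app}. For $p\pt q$ and $x,y\geq0$, define
\begin{equation}\label{eq:Q}
Q_{pq}(x,y)\coloneqq s^{\alpha-\beta}e^{x/t-y/s}\times
\begin{dcases}
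y^\beta\int_0^\infty u^\alpha e^{-(s-t)u}g_\alpha\Big(\frac{sxu}{t}\Big)g_\beta\Big(\frac{tyu}{s}\Big)\,du,&t<s,\\
\frac{(y-x)^{\beta-\alpha-1}}{(\beta-\alpha-1)!}\,\one(x<y),&t=s.
\end{dcases}
\end{equation}
For fixed $x$ we have $|Q_{pq}(x,y)|\leq C(1+y)^\beta e^{-y/s}$.

\begin{lemma}\label{lem:QM}
If $p\pt q$ and $z<1/s$, then $\int_0^\infty Q_{pq}(x,y)M_z(q,y)\,dy=M_z(p,x)$.
\end{lemma}

\begin{proof}
Put $\kappa_t=1-tz$ and $\kappa_s=1-sz$, so that
\[
e^{-x/t}M_z(p,x)=\kappa_t^{-\alpha-1}e^{-x/(t\kappa_t)},\qquad e^{-y/s}M_z(q,y)=\kappa_s^{-\beta-1}e^{-y/(s\kappa_s)}.
\]
If $t=s$, the integral is a Gamma integral, equal to $s^{\alpha-\beta}e^{x/s}\kappa_s^{-\beta-1}(s\kappa_s)^{\beta-\alpha}e^{-x/(s\kappa_s)}=M_z(p,x)$. If $t<s$, the double integral converges absolutely. We apply \eqref{eq:Lapg} first in $y$ and then in $u$. Since $s-t+t\kappa_s=s\kappa_t$, the result is
\[
s^{\alpha+1}e^{x/t}\int_0^\infty u^\alpha e^{-s\kappa_tu}g_\alpha\Big(\frac{sxu}{t}\Big)\,du=e^{x/t}\kappa_t^{-\alpha-1}e^{-x/(t\kappa_t)}=M_z(p,x).\qedhere
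\]
\end{proof}

Let $\cF_p$ be generated by the matrices $A^N(\alpha,\tau)$, $\tau\leq t$. These $\sigma$-algebras increase along time-like paths, so the next statement includes the Markov property. It is deduced from Lemma~\ref{lem:QM} in Section~\ref{sec:Markov}.

\begin{proposition}\label{prop:Markov}
Let $p\pt q$ and $\vec x=\vec X^N(p)$. Given $\cF_p$, the vector $\vec X^N(q)$ has the density
\begin{equation}\label{eq:transition}
\frac{\Delta(\vec y)}{\Delta(\vec x)}\det[Q_{pq}(x_i,y_j)]_{i,j=1}^N,\qquad\vec y\in\W^N_+.
\end{equation}
\end{proposition}

Since $X^1_1(p)$ has a positive density, the case $N=1$ shows that the $Q_{pq}$ are Markov transition densities and satisfy the Chapman--Kolmogorov equation almost everywhere.

\subsection{Correlation Kernel}
Let $L^\alpha_j$ and $\widetilde L^\alpha_j$ be the two normalizations \eqref{eq:Lag} of the Laguerre polynomial of degree $j\in\N_0$. Set
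\[
\psi^p_j(x)\coloneqq t^jL^\alpha_j(x/t),\qquad \phi^p_j(x)\coloneqq t^{-j-1}(x/t)^\alpha e^{-x/t}\,\widetilde L^\alpha_j(x/t).
\]
The formulas \eqref{eq:LagId}, with $w=tz$ and $c=1-tz$, say that for $|z|<1/t$,
\begin{equation}\label{eq:dual}
M_z(p,x)=\sum_{j=0}^\infty z^j\psi^p_j(x),\qquad\int_0^\infty\phi^p_j(x)M_z(p,x)\,dx=z^j.
\end{equation}

\begin{corollary}\label{cor:kernel}
Along a time-like path, $\{\vec X^N(p_k)\}_{k=1}^m$ is determinantal with kernel $K^N((p_k,x);(p_\ell,y))$, where
\begin{equation}\label{eq:KN}
K^N((p,x);(q,y))=\sum_{j=0}^{N-1}\psi^p_j(x)\phi^q_j(y)-Q_{pq}(x,y)\one(p\pt q).
\end{equation}
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:EM}. By row operations, $\det[\psi^p_{i-1}(x_j)]$ is a non-zero multiple of $\Delta(\vec x)$, and $\det[\phi^p_{i-1}(x_j)]$ is a non-zero multiple of $\Delta(\vec x)\prod_jx_j^\alpha e^{-x_j/t}$. When \eqref{eq:LUE} is multiplied by the densities \eqref{eq:transition}, the Vandermonde ratios telescope. So the joint density has the required form.

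Compare Taylor coefficients at $z=0$ in the second identity of \eqref{eq:dual} and in Lemma~\ref{lem:QM}. The exponential decay of $\phi^p_i$ and $Q_{pq}(x,\cdot)$ allows differentiation under the integral, and we obtain
\[
\int_0^\infty\phi^p_i\psi^p_j\,dx=\delta_{ij},\qquad Q_{pq}\psi^q_j=\psi^p_j.
\]
Since $Q_{pq}\geq0$, Lemma~\ref{lem:QM} shows that $\phi^p_i(x)Q_{pq}(x,y)M_z(q,y)$ is integrable for every $z<1/s$. For $z<0$, a multiple of $M_z(q,\cdot)$ dominates $|\psi^q_j|$, which gives the integrability hypothesis. For $0<z<1/s$, Fubini's theorem and \eqref{eq:dual} give
\[
\int_0^\infty(\phi^p_iQ_{pq})(y)M_z(q,y)\,dy=z^i=\int_0^\infty\phi^q_i(y)M_z(q,y)\,dy.
\]
Thus $\phi^p_iQ_{pq}$ and $\phi^q_i$ have the same Laplace transform, and they are equal.
\end{proof}

\subsection{Scaling Limit}\label{sec:limit}
We take the limit with a general time change, which will also cover space-like paths.

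\begin{proposition}\label{prop:limit}
Let $\theta$ be defined near $0$, with $\theta(0)=\theta'(0)=1$. Suppose that, along a subsequence, $4N\,X^N_i(\alpha,\theta(t/4N))$ converges in finite-dimensional distributions to a field $\mathcal C_i(\alpha,t)$. Then $\mathcal C$ is determinantal with kernel $\KB$ along every time-like path.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Take $\theta(r)=1+r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $p,q$ lie on the path, and write $n=4N$, $T=\theta(t/n)$, $S=\theta(s/n)$. Then $T,S\to1$ and $n(S-T)\to s-t$. In particular, the time-changed path is time-like for large $N$. By Corollary~\ref{cor:kernel}, and with the gauge factor $n^{\beta-\alpha}$, the scaled process has the kernel
\begin{equation}\label{eq:scaled}
n^{\beta-\alpha-1}K^N\big(((\alpha,T),x/n);((\beta,S),y/n)\big).
\end{equation}
We express the limits of its two terms through
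\begin{align*}
\Phi(u)&\coloneqq y^\beta u^\alpha e^{-(s-t)u}g_\alpha(xu)g_\beta(yu)\\
&\phantom{:}=x^{-\alpha/2}y^{\beta/2}\cdot u^{-(\beta-\alpha)/2}e^{-(s-t)u}J_\alpha(2\sqrt{xu})J_\beta(2\sqrt{yu}),
\end{align*}
where the second line holds for $x,y,u>0$.

The sum in \eqref{eq:KN} contributes exactly
\begin{equation}\label{eq:sum}
\frac{y^\beta e^{-y/(nS)}}{S^{\beta+1}}\int_0^{1/4}\Big(\frac TS\Big)^j\,n^{-\alpha}L^\alpha_j\Big(\frac{x}{nT}\Big)\,\widetilde L^\beta_j\Big(\frac{y}{nS}\Big)\,du,\qquad j=\lfloor nu\rfloor.
\end{equation}
The factor $(T/S)^j$ is bounded and tends to $e^{-(s-t)u}$. By \eqref{eq:Lag} and \eqref{eq:g},
\begin{align*}
n^{-\alpha}L^\alpha_j\Big(\frac{x}{nT}\Big)&=\sum_{i\geq0}n^{-i-\alpha}\binom{j+\alpha}{i+\alpha}\frac{(-x/T)^i}{i!}\longrightarrow u^\alpha g_\alpha(xu),\\
\widetilde L^\beta_j\Big(\frac{y}{nS}\Big)&=\sum_{i\geq0}n^{-i}\binom ji\frac{(-y/S)^i}{(i+\beta)!}\longrightarrow g_\beta(yu).
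\end{align*}
Indeed, the series converge term by term, and for large $N$ their $i$-th terms are bounded by $(2x)^i/i!$ and $(2y)^i/i!$, uniformly in $u\in[0,1/4]$. Hence \eqref{eq:sum} is uniformly bounded for $x,y$ in compact sets and tends to $\int_0^{1/4}\Phi(u)\,du$.

Now let $p\pt q$. After the substitution $u\mapsto nu$ in \eqref{eq:Q}, the term subtracted in \eqref{eq:scaled} is
\[
S^{\alpha-\beta}e^{x/(nT)-y/(nS)}\times
\begin{dcases}
y^\beta\int_0^\infty u^\alpha e^{-n(S-T)u}g_\alpha\Big(\frac{Sxu}{T}\Big)g_\beta\Big(\frac{Tyu}{S}\Big)\,du,&t<s,\\
\frac{(y-x)^{\beta-\alpha-1}}{(\beta-\alpha-1)!}\,\one(x<y),&t=s.
\end{dcases}
\]
The prefactor tends to $1$, and for large $N$ the integrand is dominated by $u^\alpha e^{-(s-t)u/2}$. So this term is also uniformly bounded on compact sets and converges pointwise. Its limit is $\int_0^\infty\Phi(u)\,du$ if $t<s$. By \eqref{eq:Sonine}, the same is true if $t=s$ and $x,y>0$ are distinct.

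Lemma~\ref{lem:conv} now applies. The limiting kernel is $x^{-\alpha/2}y^{\beta/2}\KB((p,x);(q,y))$, except possibly when $xy=0$, or when $p\neq q$ and $x=y$. These exceptions affect the determinants in \eqref{eq:det} only on null sets, and $x^{-\alpha/2}y^{\beta/2}$ is a gauge factor.
\end{proof}

\section{Space-Like Paths}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
The processes $\tau B_{ij}(1/\tau)$ are again independent complex Brownian motions. Therefore the fields $\vec X^N(\alpha,\tau)$ and $\tau^2\vec X^N(\alpha,1/\tau)$ have the same law, jointly in $\alpha\in\N_0$ and $\tau>0$. With $\theta(r)=1/(1-r)$, this gives the identity of fields
\[
4N\,\vec X^N\big(\alpha,\theta(t/4N)\big)\overset{(d)}{=}\theta(t/4N)^2\,\cB^N(\alpha,-t).
\]
The right side converges to $\cB(\alpha,-t)$. Hence Proposition~\ref{prop:limit} applies to $\mathcal C(p)=\cB(p^*)$, where $p^*\coloneqq(\alpha,-t)$.

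We have $p\ps q$ if and only if $q^*\pt p^*$. So if $p_1,\dots,p_m$ is space-like, then $p_m^*,\dots,p_1^*$ is time-like, and $\{\cB(p_k)\}=\{\mathcal C(p_k^*)\}$ is determinantal with kernel $\KB((p_k^*,x);(p_\ell^*,y))$. The transpose of this kernel is the required one, because the formulas in Theorem~\ref{thm:main} satisfy
\[
\KB((q^*,y);(p^*,x))=\KBs((p,x);(q,y)).\qedhere
\]
\end{proof}

\section{Exponential Gibbs Property}\label{sec:Gibbs}

\subsection{The Laguerre field at a fixed time}
We first recall Sasamoto's identity \cite{Sas}: for almost all $\vec x,\vec y\in\W^N_+$,
\[
\det[\one(x_i<y_j)]_{i,j=1}^N=\one(\vec x\prec\vec y).
\]
To see it, note that column $j$ consists of $r_j=\#\{i:x_i<y_j\}$ ones followed by zeros, with $0\leq r_1\leq\dots\leq r_N\leq N$. The determinant is $1$ if $r_j=j$ for all $j$, and otherwise a column vanishes or is repeated.

For a step from $(\gamma,\tau)$ to $(\gamma+1,\tau)$, formula \eqref{eq:Q} reads $\tau^{-1}e^{(x-y)/\tau}\one(x<y)$. By \eqref{eq:LUE} and Proposition~\ref{prop:Markov}, the density of $\vec X^N(0,\tau),\dots,\vec X^N(L,\tau)$ on $(\W^N_+)^{L+1}$ is therefore proportional to
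\begin{equation}\label{eq:fixedtime}
\Delta(\vec x^{\,0})\,\Delta(\vec x^{\,L})\prod_{j=1}^Ne^{-x^L_j/\tau}\cdot\one(\vec x^{\,0}\prec\vec x^{\,1}\prec\dots\prec\vec x^{\,L}).
\end{equation}
The intermediate levels enter only through the indicator.

\subsection{Proof of Theorem~\ref{thm:main} (iii)}
The following lemma carries this structure to the limit.

\begin{lemma}\label{lem:uniform}
Let $O\subset\R^d\times\R^{d'}$ be open, with bounded sections $O_\xi=\{w:(w,\xi)\in O\}$. Suppose that $(W^N,\Xi^N)\to(W,\Xi)$ in distribution and that all these pairs, including the limit, lie in $O$ almost surely. If $W^N$ is uniform on $O_{\Xi^N}$ given $\Xi^N$ for each $N$, then $W$ is uniform on $O_\Xi$ given $\Xi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Put $Y_i(\gamma)=\cB_i(\gamma,t)$. Part (i) applies to the paths $(0,t),\dots,(L,t)$, so by Remark~\ref{rmk:ties} the $Y_i(\gamma)$ are almost surely positive and distinct. By \eqref{eq:fixedtime}, consecutive levels of $\cB^N(\cdot,t)$ interlace. Weak inequalities pass to the limit and there are no ties, so consecutive levels of $Y$ interlace strictly.

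Take $k,a,b,D$ and $\vec x,\vec y,\vec z$ as in Definition~\ref{def:Gibbs}, and let $L>\max(k,b)$. Let $O$ be the open set of real arrays indexed by $\ii{1,L}\times\ii{0,L}$ whose consecutive levels interlace strictly. Write such an array as $(w,\xi)$, where $w$ is the part indexed by $D$. The sections $O_\xi$ are bounded. Let $(W^N,\Xi^N)$ and $(W,\Xi)$ be the arrays obtained from $\cB^N(\cdot,t)$ and $Y$; they lie in $O$ almost surely.

An interlacing inequality that involves an index in $D$ involves only indices in $\ii{1,k+1}\times\ii{a,b}$. Hence, under \eqref{eq:fixedtime}, $W^N$ is uniform on $O_{\Xi^N}$ given all other coordinates, and so also given $\Xi^N$. By Lemma~\ref{lem:uniform}, $W$ is uniform on $O_\Xi$ given $\Xi$.

The inequalities in \eqref{eq:I} that do not involve $w$ hold almost surely. The strict versions of the others define $O_\Xi$. Thus $I_{a,b}(\vec x,\vec y,\vec z)$ contains the non-empty open set $O_\Xi$ and differs from it only within finitely many hyperplanes. So it has positive volume, and $W$ is uniform on it given $\Xi$. This conditional law does not depend on $L$. Letting $L\to\infty$, the monotone class theorem shows that it is also the law of $W$ given all $Y_i(\gamma)$ with $(i,\gamma)\notin D$.
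\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
The set $O'=\{(w,w',\xi):w,w'\in O_\xi\}$ is open. For a continuous $F$ with compact support in $O'$, we claim that
\begin{equation}\label{eq:swap}
\E\int_{\R^d}F(W,w,\Xi)\,dw=\E\int_{\R^d}F(w,W,\Xi)\,dw.
\end{equation}
This holds for $(W^N,\Xi^N)$, since both sides then equal $\E\big[|O_{\Xi^N}|^{-1}\iint F(w,w',\Xi^N)\,dw\,dw'\big]$. The two integrals in \eqref{eq:swap} are bounded continuous functions of $(W,\Xi)$, so the identity passes to the limit.

Both sides of \eqref{eq:swap} define Radon measures on $O'$, so it extends to all Borel $F\geq0$ vanishing outside $O'$. Given a Borel $f\geq0$, take $F(w,w',\xi)=f(w,\xi)/|O_\xi|$ on $O'$. Since $W\in O_\Xi$ almost surely, we obtain
\[
\E f(W,\Xi)=\E\Big[\frac{1}{|O_\Xi|}\int_{O_\Xi}f(w,\Xi)\,dw\Big].\qedhere
\]
\end{proof}

\section{Markov Property}\label{sec:Markov}

It remains to prove Proposition~\ref{prop:Markov}. The key is an $N$-particle counterpart of Lemma~\ref{lem:QM}.

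\begin{lemma}\label{lem:mart}
Let $p\pt q$, and let $z_1,\dots,z_N\in(0,1/s)$ be distinct. Then
\begin{equation}\label{eq:mart}
\E\bigg[\frac{\det[M_{z_i}(q,X^N_j(q))]}{\Delta(\vec X^N(q))}\,\bigg|\,\cF_p\bigg]=\frac{\det[M_{z_i}(p,X^N_j(p))]}{\Delta(\vec X^N(p))}.
\end{equation}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:Markov}}
Let $\mu$ be the conditional law of $\vec X^N(q)$ given $\cF_p$. We must show that
\[
\nu(d\vec y)\coloneqq\frac{\mu(d\vec y)}{\Delta(\vec y)}-\frac{\det[Q_{pq}(x_i,y_j)]}{\Delta(\vec x)}\,d\vec y
\]
vanishes on $\W^N_+$. By \eqref{eq:LUE}, $1/\Delta(\vec X^N(q))$ is integrable, so $\nu$ is almost surely a finite signed measure. The Cauchy--Binet formula and Lemma~\ref{lem:QM} give
\[
\int_{\W^N_+}\det[M_{z_i}(q,y_j)]\det[Q_{pq}(x_i,y_j)]\,d\vec y=\det[M_{z_i}(p,x_j)].
\]
Comparing with \eqref{eq:mart}, we find that almost surely, for all distinct rational $z_i\in(0,1/s)$,
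\[
\int\det[e^{-\lambda_iy_j}]\,\nu(d\vec y)=0,\qquad\lambda_i=\frac{z_i}{1-sz_i}.
\]
These $\vec\lambda$ are dense in $\R_+^N$, so by continuity the identity holds on all of $\R^N_+$. Its left side is the Laplace transform of $\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma_*\nu$, where $\sigma$ runs over the permutations of the coordinates. This sum is therefore zero. Its terms are carried by disjoint chambers, so $\nu=0$.\qed

\subsection{Proof of Lemma~\ref{lem:mart}}
We use the Harish-Chandra--Itzykson--Zuber integral \cite{HC,IZ}. If $\Lambda$ and $H$ are $N\times N$ Hermitian matrices with simple spectra $\vec\lambda$ and $\vec x$, then
\begin{equation}\label{eq:HCIZ}
\int_{\mathcal U(N)}e^{-\Tr(\Lambda U^*HU)}\,dU=c_N\frac{\det[e^{-\lambda_ix_j}]}{\Delta(\vec\lambda)\Delta(\vec x)},
\end{equation}
where $dU$ is the Haar probability measure and $c_N\neq0$ depends only on $N$.

Let $h_\tau(w)=(\pi\tau)^{-1}e^{-|w|^2/\tau}$ be the density of $B_{ij}(\tau)$. By the semigroup property of $h$, the process
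\[
\frac{1}{1-\tau z}\exp\Big(-\frac{z|B_{ij}(\tau)|^2}{1-\tau z}\Big)=\frac{\pi}{z}\,h_{1/z-\tau}(B_{ij}(\tau)),\qquad0\leq\tau<1/z,
\]
is a martingale with mean one. Multiply these martingales at time $t$ over all entries of $A=A^N(p)$, using $z=z_j$ in column $j$. With $\lambda_j=z_j/(1-tz_j)$ and $\Lambda=\operatorname{diag}(\vec\lambda)$, the product is the value at $U=\mathrm{Id}$ of
\[
G_U(p)\coloneqq\prod_{j=1}^N(1-tz_j)^{-N-\alpha}\cdot e^{-\Tr(\Lambda U^*A^*AU)}.
\]
In passing from $p$ to $q$, the old factors evolve as independent martingales, and the new rows contribute independent factors of mean one. Hence $\E[G_U(q)\,|\,\cF_p]=G_U(p)$ for $U=\mathrm{Id}$. The same holds for every unitary $U$, because multiplying each row $(B_{i1},\dots,B_{iN})$ by $U$ changes neither the law of the Brownian motions nor $\cF_p$.

The variables $G_U(p)$ and $G_U(q)$ are bounded uniformly in $U$, so we may integrate this identity over $U$. From
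\[
\lambda_j-\lambda_i=\frac{z_j-z_i}{(1-tz_i)(1-tz_j)}
\]
we get $\Delta(\vec\lambda)=\Delta(\vec z)\prod_j(1-tz_j)^{1-N}$. Thus \eqref{eq:HCIZ} and \eqref{eq:M} give
\[
\int_{\mathcal U(N)}G_U(p)\,dU=\frac{c_N}{\Delta(\vec z)}\cdot\frac{\det[M_{z_i}(p,X^N_j(p))]}{\Delta(\vec X^N(p))},
\]
and likewise at $q$. The factor $c_N/\Delta(\vec z)$ is the same at both points, which proves \eqref{eq:mart}.\qed

\appendix
\section{Bessel Functions and Laguerre Polynomials}\label{sec:app}

Let $\alpha\in\N_0$. The power series of $J_\alpha$ gives
\begin{equation}\label{eq:g}
g_\alpha(v)=v^{-\alpha/2}J_\alpha(2\sqrt v)=\sum_{i=0}^\infty\frac{(-v)^i}{i!\,(i+\alpha)!}.
\end{equation}
The bound $|J_\alpha(r)|\leq(r/2)^\alpha/\alpha!$ for $r\geq0$ \cite[(9.1.62)]{AS} shows that $|g_\alpha|\leq1$ on $\R_+$. Integrating \eqref{eq:g} term by term, we get for $c>0$ and $v\geq0$,
\begin{equation}\label{eq:Lapg}
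\int_0^\infty e^{-y/c}y^\alpha g_\alpha(vy)\,dy=c^{\alpha+1}e^{-cv}.
\end{equation}
Sonine's discontinuous integral \cite[(6.575-1)]{GR} states that, for integers $\beta>\alpha$ and distinct $x,y>0$,
\begin{equation}\label{eq:Sonine}
x^{-\alpha/2}y^{\beta/2}\int_0^\infty u^{-(\beta-\alpha)/2}J_\alpha(2\sqrt{xu})J_\beta(2\sqrt{yu})\,du=\frac{(y-x)^{\beta-\alpha-1}}{(\beta-\alpha-1)!}\,\one(x<y).
\end{equation}

The Laguerre polynomials are
\begin{equation}\label{eq:Lag}
L^\alpha_j(v)=\sum_{i=0}^j\binom{j+\alpha}{i+\alpha}\frac{(-v)^i}{i!},\qquad
\widetilde L^\alpha_j(v)\coloneqq\frac{j!}{(j+\alpha)!}L^\alpha_j(v)=\sum_{i=0}^j\binom ji\frac{(-v)^i}{(i+\alpha)!}.
\end{equation}
For $|w|<1$ and $c>0$, they satisfy
\begin{equation}\label{eq:LagId}
\sum_{j=0}^\infty w^jL^\alpha_j(v)=\frac{e^{-vw/(1-w)}}{(1-w)^{\alpha+1}},\qquad
\int_0^\infty e^{-v/c}v^\alpha\widetilde L^\alpha_j(v)\,dv=c^{\alpha+1}(1-c)^j.
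\end{equation}
The first identity follows from $\sum_{j\geq i}\binom{j+\alpha}{i+\alpha}w^j=w^i(1-w)^{-i-\alpha-1}$. The second follows from termwise integration and the binomial theorem.

\end{document}
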